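\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ii{\mathbf i}
\def\Vol{\operatorname{Vol}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Li{\operatorname{Li}_2}

\title{Asymptotics and Borel summability of complex $b$-$6j$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $b$-$6j$ symbol attached to the dihedral angles of a hyperideal tetrahedron has the asymptotics predicted by the volume and the Gram matrix, for every such tetrahedron and as $b\to0$ in every direction of the open right half-plane. For $|\arg b|>\pi/4$ this was known only under an extra hypothesis on the angles, which Meng and Yang expected to be unnecessary. Moreover, we show that the symbol is the Borel sum of its asymptotic series, and that the Borel transform has no singularity with positive real part.
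\end{abstract}

\tableofcontents

\section{Introduction}

The $b$-$6j$ symbols were introduced by Ponsot and Teschner \cite{PT} in the representation theory of the modular double of $\mathrm U_q\mathfrak{sl}(2;\RR)$, and were put in a symmetric form by Teschner and Vartanov \cite{TV}. Liu, Ming, Sun, Wu and Yang used them to construct invariants of hyperbolic $3$-manifolds with totally geodesic boundary \cite{L1}, and determined their behavior as $b\to0$ through real values \cite{L1,L2}. The symbols are holomorphic on the half-plane $\Re b>0$, whose boundary is where $e^{\pi\ii b^2}$ returns to the unit circle. Meng and Yang \cite{MY} began the study of their asymptotics on this half-plane, with a view towards the Turaev--Viro invariants and the complex Liouville string. In this paper we complete that study for the symbols parametrized by dihedral angles.

\subsection{Complex $b$-$6j$ symbols and the volume}

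Let $\Re b>0$ and $Q=b+b^{-1}$. For $0<\Re z<\Re Q$, the double sine function is
\begin{equation}\label{Sb}
S_b(z)=\exp\bigg(\int_{\RR+\ii0}\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh(\frac{bt}2)\sinh(\frac t{2b})}\,dt\bigg),
\end{equation}
and $S_b(z)^{1/2}$ is defined by halving the exponent. Let $\Delta$ be a truncated hyperideal tetrahedron with dihedral angles $\theta_1,\dots,\theta_6$, numbered so that the triples of edges at the vertices are $123$, $156$, $246$ and $345$. Let $\mathbb G$ be its Gram matrix, which has diagonal entries $1$ and off-diagonal entries $-\cos\theta_k$. With any choice of signs, put $a_k=\frac Q2\pm\frac{\theta_k}{2\pi b}$ and
\begin{gather*}
t_1=a_1+a_2+a_3,\quad t_2=a_1+a_5+a_6,\quad t_3=a_2+a_4+a_6,\quad t_4=a_3+a_4+a_5,\\
q_1=a_1+a_2+a_4+a_5,\quad q_2=a_1+a_3+a_4+a_6,\quad q_3=a_2+a_3+a_5+a_6,\quad q_4=2Q.
\end{gather*}
The \emph{$b$-$6j$ symbol} of $\Delta$ is
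\begin{equation}\label{def6j}
\{\Delta\}_b=\prod_{i,j=1}^4S_b(q_j-t_i)^{-\frac12}\int\prod_{i=1}^4S_b(w-t_i)\prod_{j=1}^4S_b(q_j-w)\,\frac{dw}{\ii},
\end{equation}
where $w$ runs upwards along a vertical line separating the $t_i$ from the $q_j$. The factor $1/\ii$ makes the symbol real for real $b$. The symbol is holomorphic in $b$ and does not depend on the signs \cite[Propositions 1.2 and 2.3]{MY}.

Consider the asymptotic formula
\begin{equation}\label{asym}
\{\Delta\}_b=\frac12\,\frac{e^{-\frac{\Vol(\Delta)}{\pi b^2}}}{\sqrt[4]{-\det\mathbb G}}\big(1+O(b^2)\big)\qquad\text{as }b\to0.
\end{equation}
For real $b$ it is proved in \cite{L2}. In \cite[Theorem 1.3]{MY} it is proved along each ray with $|\arg b|\le\frac\pi4$. It is also proved there along the rays with $\frac\pi4<|\arg b|<\frac\pi2$, provided that the angles satisfy a condition called the Geometric Hypothesis. That condition fails for about one percent of the tetrahedra sampled in \cite{MY}, and the following is proposed.

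\begin{conjecture}[Remark 1.4, \cite{MY}]\label{conj}
Formula \eqref{asym} holds along every ray with $|\arg b|<\frac\pi2$, for every truncated hyperideal tetrahedron.
\end{conjecture}

Our first result confirms this.

\begin{theorem}\label{main}
For every truncated hyperideal tetrahedron $\Delta$ and every $\delta>0$, formula \eqref{asym} holds uniformly in the sector $|\arg b|\le\frac\pi2-\delta$.
\end{theorem}

The difficulty is the following. As $\arg b$ approaches $\frac\pi2$, two families of poles squeeze the contour onto the line which contains the saddle point. On this line the integrand can be exponentially larger than it is at the saddle point (see Remark \ref{example}), so that one has to exhibit a cancellation. We do so by comparing the integrand with a solution of the same difference equation, up to sign, built from $S_{-\ii b}$. The quotient is antiperiodic. Its positive and negative frequency parts can then be moved across the poles in opposite directions.

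\subsection{Borel summability}

Put $\hbar=b^2\in\CC\smallsetminus(-\infty,0]$ and
$$Z_\Delta(\hbar)=2\sqrt[4]{-\det\mathbb G}\;e^{\frac{\Vol(\Delta)}{\pi\hbar}}\,\{\Delta\}_b .$$

\begin{theorem}\label{borel}
For every truncated hyperideal tetrahedron $\Delta$ there are real numbers $c_0=1,c_1,c_2,\dots$ with the following properties.
\begin{enumerate}[(1)]
\item For each $\varphi_0<\pi$ there are $C,r>0$ such that
$$\Big|Z_\Delta(\hbar)-\sum_{n<N}c_n\hbar^n\Big|\le C^{N+1}N!\,|\hbar|^N$$
whenever $N\ge0$, $|\arg\hbar|\le\varphi_0$ and $0<|\hbar|\le r$.
\item The series $\mathcal B(p)=\sum_{n\ge1}c_np^{n-1}/(n-1)!$ converges near $0$ and extends holomorphically to $\Re p>0$. If $|\alpha|<\frac\pi2$ and $\Re(e^{\ii\alpha}/\hbar)$ is sufficiently large, then
$$Z_\Delta(\hbar)=1+\int_0^{e^{\ii\alpha}\infty}\mathcal B(p)\,e^{-p/\hbar}\,dp .$$
\end{enumerate}
\end{theorem}

In particular, the perturbative series determines the symbol for all $b$.

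\begin{remark}
Borel summability of the perturbative series of hyperbolic knots, and the relation of the Borel sums with state integrals, were conjectured by Garoufalidis, Gu and Mari\~no \cite{GGM}. Summability is known for Faddeev's quantum dilogarithm by Garoufalidis and Kashaev \cite{GK}, and for the knots $4_1$ and $5_2$ by Fantini and Wheeler \cite{FW}, who also deform contours past the strings of poles. Theorem \ref{borel} is a statement of this kind for a six-parameter family of integrals.
\end{remark}

\subsection*{Outline of this paper}
In Section \ref{prelim} we rescale the integral and collect the facts that we need about the double sine function. In Section \ref{potential} we study the potential function. We show that, for a suitable choice of signs, it can exceed its critical value only on two arcs, and that these arcs can be bypassed in the complex domain. In Section \ref{tails} we estimate the part of the integral away from the saddle point in two regimes, namely for $\arg\hbar$ close to $\frac\pi2$ and close to $\pi$. The cancellation occurs in Lemma \ref{split}. In Section \ref{proofs} we interpolate between the two regimes and prove Theorems \ref{main} and \ref{borel}. The known case of \eqref{asym} for real $b$ is used only to identify two constants.

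\section{Preliminary}\label{prelim}

Throughout, $\hbar=b^2$ and $\varphi=\arg\hbar\in(-\pi,\pi)$.

\subsection{The Lobachevsky function}

The function $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ is odd and $\pi$-periodic, and it is nonnegative and concave on $[0,\frac\pi2]$. For $a,d\ge0$ with $a+d\le\pi$, let
$$V(a,d)=\Lambda(a)+\Lambda(d)-\Lambda(a+d).$$
This is the volume of the ideal tetrahedron with angles $a$, $d$ and $\pi-a-d$ \cite{Mi}. Thus $V\ge0$, $V(0,d)=0$ and $V(a,d)=V(\pi-a-d,d)$. It is concave in $a$, since $\partial_a^2V=\cot(a+d)-\cot a\le0$.

Let $L$ be the holomorphic extension of $\Lambda|_{(0,\pi)}$ to $\CC\smallsetminus\big((-\infty,0]\cup[\pi,\infty)\big)$. It satisfies $L(\pi-\zeta)=-L(\zeta)$, and for $\Im\zeta>0$,
\begin{equation}\label{L}
L(\zeta)=\frac\ii2\Big(\zeta-\frac\pi2\Big)^2+\frac1{2\ii}\Li(e^{2\ii\zeta})-\frac{\ii\pi^2}{24}.
\end{equation}
In particular $L$ extends continuously to each closed half-plane. Put $\lambda(x+\ii y)=\frac12\Im\Li(e^{2\ii x-2|y|})$. This function is bounded, continuous, harmonic off $\RR$, odd in $x$, and equal to $\Lambda$ on $\RR$. We have
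\begin{equation}\label{ReL}
\Re L(x+\ii y)=\lambda(x+\ii y)-\Big(x-\frac\pi2\Big)|y|,\qquad \partial_y\lambda(x+\ii0)=x-\frac\pi2\quad(0<x<\pi).
\end{equation}

\subsection{Two analytic tools}

We use the Phragm\'en--Lindel\"of principle in the following forms \cite[Chapter V]{Ti}. Let $h$ be holomorphic near a closed sector $\{\varphi_1\le\arg\hbar\le\varphi_2,\ 0<|\hbar|\le r\}$.
\begin{enumerate}[(PL1)]
\item Suppose that $\varphi_2-\varphi_1<\pi$, that $|h|\le e^{C/|\hbar|}$ in the sector, and that $h=O(e^{m_k/|\hbar|})$ on the ray $\varphi_k$ for $k=1,2$. Then $h=O(e^{m(\varphi)/|\hbar|})$ uniformly in the sector, where
$$m(\varphi)=\frac{m_1\sin(\varphi_2-\varphi)+m_2\sin(\varphi-\varphi_1)}{\sin(\varphi_2-\varphi_1)}.$$
\item If $h$ has polynomial growth at $0$ and $|h|\le M$ on the boundary of the sector, then $|h|\le M$ in the sector. Here the opening is arbitrary.
\end{enumerate}

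We call a function $a(x,\hbar)$ \emph{Gevrey} if there are functions $a_n(x)$ and a constant $C$ such that $|a-\sum_{n<N}a_n\hbar^n|\le C^{N+1}N!\,|\hbar|^N$ for all $N\ge0$ and all small $\hbar$ under consideration. Sums, products and exponentials of Gevrey functions are Gevrey. If $a$ is holomorphic in $x$ and Gevrey near a compact set, then $a(x+c\hbar,\hbar)$ is Gevrey on that set.

\subsection{The double sine function}

Put $s_\hbar(x)=S_b\big(\frac x{\pi b}+\frac b2\big)$. This function is meromorphic on $\CC$. Its poles are $-\pi\hbar(m+\frac12)-n\pi$ and its zeros are $\pi+\pi\hbar(m+\frac12)+n\pi$, for integers $m,n\ge0$. The functional equations of $S_b$ \cite{TV} read
\begin{equation}\label{FE}
s_\hbar\Big(x+\frac{\pi\hbar}2\Big)=2\sin x\;s_\hbar\Big(x-\frac{\pi\hbar}2\Big),\qquad s_\hbar(x+\pi)=2\cos\Big(\frac x\hbar\Big)s_\hbar(x).
\end{equation}
Let $W_\varphi=\{r+te^{\ii\varphi}: r,t\ge0\}$, and let $\Omega_\varphi$ be the complement of the two wedges $-W_\varphi$ and $\pi+W_\varphi$. Then $\Omega_\varphi$ is the union of the strips
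$$\Sigma_\psi=\{x:0<\Re(xe^{-\ii\psi})<\pi\cos\psi\},\qquad|\psi|<\frac\pi2,\quad|\varphi-\psi|<\frac\pi2 .$$
The following estimate is standard; compare \cite{GK,MY}.

\begin{lemma}\label{slemma}
On $\Omega_\varphi$ we have $s_\hbar(x)=\exp\big(-\frac{L(x)}{\pi\hbar}+\rho(x,\hbar)\big)$, where $\rho$ has the following properties.
\begin{enumerate}[(1)]
\item For fixed $\varphi$, it is $O(\hbar)$ and Gevrey on compact subsets of $\Omega_\varphi$. Its coefficients do not depend on $\varphi$ and are real on $(0,\pi)$.
\item If $|\varphi|\le\varphi_0<\pi$ and $x\in\Sigma_{\varphi/2}$ stays at a fixed distance from $\partial\Sigma_{\varphi/2}$, then $|\rho|\le C|\hbar|(1+|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $t=2bv$ in \eqref{Sb} and use the identity
$$\int_{\RR+\ii0}\frac{\sinh((1-\frac{2x}\pi)v)}{4v^2\sinh v}\,dv=-\frac{\Lambda(x)}\pi\qquad(0<x<\pi).$$
For $0<x<\pi$ and $\psi=\varphi/2$ this gives
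$$\rho(x,\hbar)=\frac12\int_0^{e^{-\ii\psi}\infty}\frac{\sinh((1-\frac{2x}\pi)v)}{v\sinh v}\Big(\frac1{\sinh\hbar v}-\frac1{\hbar v}\Big)dv .$$
We may rotate the ray to any $\psi$ as above without meeting a pole, and the formula then holds on $\Sigma_\psi$ by analytic continuation. At a fixed distance from $\partial\Sigma_\psi$, the quotient of the two hyperbolic sines in front is $O((1+|x|)e^{-c|v|})$. On a closed sector in $\Re z>0$, the Taylor remainder of order $N$ of $1/\sinh z-1/z$ is at most $C^{N+1}|z|^N$. Both claims follow by integrating these bounds.
\end{proof}

\subsection{The rescaled integral}

Write $t_i=\frac{\tau_i}{\pi b}+\frac{3b}2$ and $q_j=\frac{\eta_j}{\pi b}+2b$. The numbers $\tau_i,\eta_j$ are real, and we renumber them so that
$$\tau_1\le\tau_2\le\tau_3\le\tau_4,\qquad\eta_1\le\eta_2\le\eta_3\le\eta_4 .$$
Each $\eta_j-\tau_i$ has the form $\frac12(\pi\pm\theta\pm\theta'\pm\theta'')$, where $\theta,\theta',\theta''$ are the angles at a vertex. Since $\theta+\theta'+\theta''<\pi$ by \cite{BB}, we have
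\begin{equation}\label{adm}
0<\eta_j-\tau_i<\pi,\qquad\sum_j\eta_j-\sum_i\tau_i=2\pi .
\end{equation}
Consider the two gaps $g=\eta_1-\tau_4>0$ and $g'=\tau_1+\pi-\eta_4>0$. Reversing all six signs replaces the $\tau_i$ by $3\pi-\tau_i$ and the $\eta_j$ by $4\pi-\eta_j$, and so exchanges $g$ and $g'$. As the symbol does not depend on the signs, we assume from now on that
\begin{equation}\label{gap}
g\ge g' .
\end{equation}

With $w=\frac\xi{\pi b}+\frac{7b}4$, definition \eqref{def6j} becomes
\begin{equation}\label{resc}
\{\Delta\}_b=\frac{I(\hbar)}{\ii\pi b}\prod_{i,j}s_\hbar(\eta_j-\tau_i)^{-\frac12},\qquad I(\hbar)=\int_{\xi_0+\ii b\RR}F(\xi)\,d\xi,
\end{equation}
where $\xi_0$ is any point of $(\tau_4,\eta_1)$ and
$$F(\xi)=\prod_{i=1}^4s_\hbar\Big(\xi-\tau_i-\frac{\pi\hbar}4\Big)\prod_{j=1}^4s_\hbar\Big(\eta_j-\xi-\frac{\pi\hbar}4\Big).$$
Define the \emph{potential function}
$$f(\xi)=\sum_iL(\xi-\tau_i)+\sum_jL(\eta_j-\xi),$$
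and let $D_\varphi$ be the complement of the wedges $\tau_4-W_\varphi$ and $\eta_1+W_\varphi$. By Lemma \ref{slemma},
\begin{equation}\label{Fasym}
F(\xi)=e^{-\frac{f(\xi)}{\pi\hbar}}\,a(\xi,\hbar),
\end{equation}
where $a$ is Gevrey on compact subsets of $D_\varphi$. On $(\tau_4,\eta_1)$ its coefficients are real and its leading coefficient is positive.

For $0<\varphi<\pi$, the contour in \eqref{resc} may be replaced by any path in $D_\varphi$ which comes from $+\infty$ along a horizontal ray in the lower half-plane and goes to $-\infty$ along a horizontal ray in the upper half-plane. This is a case of \cite[Proposition 2.5]{MY}, written in the variable $\xi$.

Finally, the \emph{reflected data} $\check\tau_i=-\eta_{5-i}$ and $\check\eta_j=-\tau_{5-j}$ again satisfy \eqref{adm} and \eqref{gap}. They have integrand $F(-\xi)$ and potential $f(-\xi)$. Sections \ref{potential} and \ref{tails} use only \eqref{adm} and \eqref{gap}, so each statement proved there also holds for the reflected data.

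\section{The potential function}\label{potential}

\subsection{Behavior on the real line}

Put
$$u(\xi)=\sum_i\lambda(\xi-\tau_i)-\sum_j\lambda(\xi-\eta_j).$$
This function is $\pi$-periodic, even in $y=\Im\xi$, harmonic off $\RR$, and tends to $0$ as $|y|\to\infty$. By \eqref{L}, \eqref{ReL} and \eqref{adm},
\begin{equation}\label{Ref}
\Re f=u+2\pi|y|,\qquad f(\xi)=\mp2\pi\ii\xi+O(1)\quad\text{for }\pm y>0 .
\end{equation}
Again by \eqref{ReL}, the normal derivative $\nu(x)=\partial_yu(x+\ii0)$ is a step function. It equals $-2\pi$ on $(\tau_4,\eta_1)$, and it increases by $\pi$ each time we pass a $\tau_i$ to the left or an $\eta_j$ to the right. Thus, modulo $\pi$ and away from the points $\tau_i,\eta_j$,
\begin{equation}\label{nu}
\begin{array}{c|c|c|c|c}
x\in&(\tau_4,\eta_1)&(\tau_3,\tau_4)\cup(\eta_1,\eta_2)&(\tau_2,\tau_3)\cup(\eta_2,\eta_3)&(\eta_3,\tau_2+\pi)\\\hline
\nu(x)&-2\pi&-\pi&0&\pi\text{ or }2\pi
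\end{array}
\end{equation}
Some of these intervals may be empty.

\begin{lemma}\label{calc}
On the real line, $u$ has the following properties.
\begin{enumerate}[(1)]
\item $u'\to+\infty$ at each $\tau_i$, and $u'\to-\infty$ at each $\eta_j$.
\item $u''<0$ on $(\tau_4,\eta_1)$, and $u''>0$ on $(\eta_4,\tau_1+\pi)$.
\item $u'>0$ on $(\tau_2,\tau_3)$, and $u'<0$ on $(\eta_2,\eta_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u'=-\log|p_\tau/p_\eta|$, where $p_\tau=\prod_i\sin(x-\tau_i)$ and $p_\eta=\prod_j\sin(\eta_j-x)$. This gives (1). Next,
$$u''=-\sum_i\frac{\sin(\eta_i-\tau_i)}{\sin(x-\tau_i)\sin(\eta_i-x)},$$
which gives (2).

By \eqref{adm}, the terms $e^{\pm4\ii x}$ cancel in $p_\tau-p_\eta$. Hence $p_\tau=p_\eta$ is a nontrivial equation of degree at most two in $e^{2\ii x}$, the quadratic equation of Murakami and Yano \cite{MuY}. On all four intervals in (2) and (3), both $p_\tau$ and $p_\eta$ are positive, so the zeros of $u'$ there are solutions of this equation. By (1), each of the two intervals in (2) contains such a zero. Therefore the intervals in (3) contain none, and (1) determines the signs.
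\end{proof}

Let $\xi^*$ be the critical point of $u$ in $(\tau_4,\eta_1)$, and put $u^*=u(\xi^*)=f(\xi^*)$.

\subsection{Two inequalities}

\begin{proposition}\label{ineq}
We have $u<u^*$ on $[\eta_3,\tau_2+\pi]$, and $u^*\ge0$.
\end{proposition}

\begin{proof}
Put
$$d_i=\tau_4-\tau_i,\qquad y_j=\eta_j-\tau_4,\qquad z=\pi-d_1,\qquad X=d_2+d_3,$$
and let $Y=(\eta_2-\eta_1)+(\eta_3-\eta_1)\ge0$. The second condition in \eqref{adm} says that $4g+X+Y+d_1+(\eta_4-\eta_1)=2\pi$. Since $d_1+(\eta_4-\eta_1)=\pi-g-g'$, we get $X+Y=\pi-3g+g'$. Thus \eqref{gap} gives $X<\pi$. Together with \eqref{adm}, this yields
\begin{equation}\label{ys}
0<y_j<z,\qquad\sum_jy_j=z+(\pi-X)>z .
\end{equation}

Let $x\in[\tau_1,\tau_2]$ and $d=\tau_4-x$. We compare $u(\tau_4)$ and $u(x)$ term by term. For $i=2,3,4$,
$$\Lambda(\tau_4-\tau_i)-\Lambda(x-\tau_i)=\Lambda(d)+V(\tau_4-\tau_i,\tau_i-x)\ge\Lambda(d).$$
For the remaining terms,
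\begin{align*}
\Lambda(\tau_4-\tau_1)-\Lambda(x-\tau_1)&=\Lambda(d)-V(x-\tau_1,d)=\Lambda(d)-V(z,d),\\
\Lambda(\eta_j-\tau_4)-\Lambda(\eta_j-x)&=V(y_j,d)-\Lambda(d).
\end{align*}
By concavity, $V(y_j,d)\ge\frac{y_j}zV(z,d)$. Summing and using \eqref{ys}, we obtain
$$u(\tau_4)-u(x)\ge\sum_jV(y_j,d)-V(z,d)\ge0 .$$
Hence $u\le u(\tau_4)<u^*$ on $[\tau_1,\tau_2]$. By reflection, $u<u^*$ on $[\eta_3,\eta_4]$. On $[\eta_4,\tau_1+\pi]$ the function $u$ is convex, and the first claim follows.

For the second claim, suppose first that $\tau_4-\tau_1\le\frac\pi2$ and $\eta_4-\eta_1\le\frac\pi2$. Then $[\tau_4,\eta_1]$ meets $[\eta_4-\frac\pi2,\tau_1+\frac\pi2]$. At a common point $x$, all eight numbers $x-\tau_i$ and $\eta_j-x$ lie in $[0,\frac\pi2]$. So $u^*\ge u(x)\ge0$.

Otherwise we may assume, by reflection, that $d_1>\frac\pi2$, that is, $z<\frac\pi2$. The function $\mu(t)=\Lambda(t)/t$ is nonnegative and decreasing on $(0,\frac\pi2]$. Since $\Lambda(d_1)=-z\mu(z)$, \eqref{ys} gives
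$$u(\tau_4)=\sum_{i=1}^3\Lambda(d_i)+\sum_j\Lambda(y_j)\ge(\pi-X)\mu(z)+\Lambda(d_2)+\Lambda(d_3).$$
If $d_2\le\frac\pi2$, all three terms on the right are nonnegative. If $d_2>\frac\pi2$, put $z'=\pi-d_2$. Then $z\le z'<\frac\pi2$ and $d_3<z'$, so the right side is at least
$$(z'-d_3)\mu(z')-z'\mu(z')+d_3\mu(z')=0 .$$
In both cases $u^*\ge u(\tau_4)\ge0$.
\end{proof}

\begin{remark}\label{example}
On the remaining arcs $(\tau_2,\tau_4)$ and $(\eta_1,\eta_3)$, the function $u$ can exceed $u^*$. At the limiting angles $\theta_1=\theta_2=\theta_6=\frac\pi2$ and $\theta_3=\theta_4=\theta_5=0$, every choice of signs gives $u(x)=\pm2\big(\Lambda(x)-\Lambda(x+\frac\pi2)\big)$ and $u^*=0$. By continuity, $\max u>u^*$ for all nearby hyperideal tetrahedra and all choices of signs.
\end{remark}

\subsection{Sublevel sets}

\begin{proposition}\label{conn}
For every $c>u^*$, the set $\{\xi:\Im\xi>0,\ u(\xi)<c\}$ is path connected.
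\end{proposition}

\begin{proof}
In the coordinate $e^{2\ii\xi}$, the function $u$ is continuous on the closed unit disk, and harmonic and nonconstant inside. Let $U$ be a component of $\{u<c\}$ in the closed disk. The minimum of $u$ on $\overline U$ is attained at a point of $U$, which must lie on the circle.

This point is a local minimum along the circle. By Lemma \ref{calc}, it is not one of the $\tau_i$ or $\eta_j$, and it does not lie in $(\tau_2,\tau_3)$ or $(\eta_2,\eta_3)$. The normal derivative there is nonnegative, so by \eqref{nu} the point lies in the arc $[\eta_3,\tau_2+\pi]$. This arc is connected, and it lies in $\{u<c\}$ by Proposition \ref{ineq}. Hence there is only one component, and its intersection with the open disk is connected as well.

The value of $u$ at the center is $0\le u^*<c$. So the component contains a neighborhood of the center, and its preimage in the upper half-plane is connected.
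\end{proof}

\section{Estimates away from the saddle point}\label{tails}

In this section $\hbar\to0$ along a fixed ray with $\frac\pi2<\varphi<\pi$. For a function $\Phi$ depending on $\hbar$ and a continuous function $m$ on a set $K$, we write $\Phi\preceq m$ on $K$ if
$$\limsup_{\hbar\to0}\ \sup_K\big(\pi|\hbar|\log|\Phi|-m\big)\le0 .$$
We use the same notation for numbers depending on $\hbar$. By \eqref{Fasym}, on compact subsets of $D_\varphi$ we have
\begin{equation}\label{H}
F\preceq H_\varphi:=|\cos\varphi|\Re f-\sin\varphi\,\Im f .
\end{equation}

\subsection{Reduction to one period}

Fix a small $\delta_0>0$ such that $\xi_\pm=\xi^*\pm\delta_0$ lie in $(\tau_4,\eta_1)$, and define $T(\hbar)$ by
\begin{equation}\label{IT}
I(\hbar)=-\int_{\xi_-}^{\xi_+}F\,d\xi+T(\hbar).
\end{equation}
The function $T$ is holomorphic for $\Im\hbar>0$. Take any $y_0$ with $0<y_0<\delta_0\sin\varphi$ and put $\xi_1=\xi_-+\ii y_0$. Deforming the contour, we get $T=T_-+T_+$. Here $T_-$ is the integral of $F$ from $\xi_-$ up to $\xi_1$ and then horizontally to $-\infty$, and $T_+$ is the same integral for the reflected data. So it suffices to estimate $T_-$.

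Let $\Pi=\{\xi:\Im((\xi-\xi^*)e^{-\ii\varphi})>0\}$. This half-plane contains $\xi_1$, it is mapped into itself by $\xi\mapsto\xi-\pi$, and its part above the real axis lies in $D_\varphi$.

\begin{lemma}\label{fold}
The function $M(\xi)=F(\xi-\pi)/F(\xi)$ is $\pi\hbar$-periodic. For small $\hbar$ there is a $\pi\hbar$-periodic holomorphic function $P$ on $\Pi$ such that $|P|\le2$ and
$$T_-=\int_{\xi_-}^{\xi_1}F\,d\xi+\int_{\xi_1}^{\xi_1-\pi}FP\,d\xi .$$
\end{lemma}

\begin{proof}
By \eqref{FE},
$$M(\xi)=\prod_j\cos\Big(\frac{\xi-\eta_j}\hbar+\frac\pi4\Big)\Big/\prod_i\cos\Big(\frac{\xi-\tau_i-\pi}\hbar-\frac\pi4\Big),$$
which is $\pi\hbar$-periodic. Since $\eta_j>\xi^*$ and $\tau_i+\pi>\xi^*$, the imaginary parts of all eight arguments tend to $+\infty$ uniformly on $\Pi$. By \eqref{adm}, it follows that $|M|=e^{-2\pi\sin\varphi/|\hbar|}(1+o(1))\le\frac12$ on $\Pi$. Take $P(\xi)=\sum_{n\ge0}\prod_{m=0}^{n-1}M(\xi-m\pi)$.
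\end{proof}

\subsection{Near the imaginary axis}

\begin{proposition}\label{near90}
For every $\varphi>\frac\pi2$ sufficiently close to $\frac\pi2$, there is $a>0$ with $T\preceq|\cos\varphi|\,u^*-a$.
\end{proposition}

\begin{proof}
On $[\tau_4,\eta_1]$ the function $f$ is real. For $x\le\tau_4$, the Cauchy--Riemann equations and \eqref{Ref} give
$$\Im f(x+\ii0)=\int_x^{\tau_4}\big(\nu(t)+2\pi\big)\,dt,$$
and the integrand is nonnegative. Choose $\gamma>0$ so small that $\tau_4-\gamma>\eta_1-\pi$ and $u<u^*$ on $[\tau_4-\gamma,\xi_-]$. On this interval, $H_\varphi(x+\ii0)<|\cos\varphi|\,u^*$.

For $x\le\tau_4-\gamma$ we have $\Im f(x+\ii0)\ge\pi\gamma$ by \eqref{nu}. Hence
$$H_\varphi(x+\ii0)\le|\cos\varphi|\max u-\pi\gamma\sin\varphi<|\cos\varphi|\,u^*$$
when $\varphi$ is close to $\frac\pi2$. By continuity, the strict inequality persists on the compact path in Lemma \ref{fold} if $y_0$ is small. Now apply \eqref{H}.
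\end{proof}

\subsection{The cancellation}

Fix $\delta>0$ and put $c=u^*+\delta$. Suppose that $\tau_3<\tau_4$. Since $u(\tau_2)<c$ and $u(\tau_4)<c$, we can choose $A$ slightly to the right of $\tau_2$ and $B$ slightly to the left of $\tau_4$, so that
\begin{equation}\label{AB}
\tau_2<A<B<\tau_4,\qquad A\ne\tau_3,\qquad B>\tau_3,\qquad u<c\ \text{ on }[\tau_2,A]\cup[B,\tau_4].
\end{equation}

\begin{lemma}\label{split}
There is $\epsilon_0>0$ with the following property. Let $\varphi=\pi-\epsilon$ with $0<\epsilon<\epsilon_0$. Let $J$ be a segment parallel to $e^{\ii\varphi}$ whose endpoints $A',B'$ lie within $\epsilon_0$ of $A,B$ respectively. Let $\Phi$ be holomorphic on a neighborhood of $J$ independent of $\hbar$. Suppose that $\Phi/F$ is $\pi\hbar$-periodic, and that $\Phi\preceq u(B)+\delta$ near $B'$. Then
$$\int_J\Phi\,d\xi\preceq u^*+5\delta .$$
\end{lemma}

\begin{proof}
\textbf{Step 1: a comparison function.} Put $\sigma(x)=1/s_{-\hbar}(x)$, and note that $\arg(-\hbar)=-\epsilon$. By \eqref{FE}, $\sigma$ satisfies the same first functional equation as $s_\hbar$, and
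\begin{equation}\label{sig}
\sigma(x)=2\cos\Big(\frac x\hbar\Big)\sigma(x+\pi).
\end{equation}
By Lemma \ref{slemma}, $\sigma(x)=\exp\big(-\frac{L(x)}{\pi\hbar}+O(\hbar)\big)$ on compact subsets of $\Omega_{-\epsilon}$. As $\epsilon\to0$, these domains exhaust the domain of $L$. Define
$$G(\xi)=\sigma\Big(\xi-\tau_4+\pi-\frac{\pi\hbar}4\Big)\prod_{i=1}^3\sigma\Big(\xi-\tau_i-\frac{\pi\hbar}4\Big)\prod_{j=1}^4\sigma\Big(\eta_j-\xi-\frac{\pi\hbar}4\Big).$$
The poles of $G$ lie in the two thin wedges
\begin{equation}\label{wedges}
\tau_4+W_{-\epsilon}\qquad\text{and}\qquad\eta_4-\pi-W_{-\epsilon},
\end{equation}
which point away from $[A,B]$. The shift by $\pi$ in the first factor changes the sign of one sine in the functional equation. Hence $F/G$, and therefore also $R=\Phi/G$, is antiperiodic:
$$R(\xi+\pi\hbar)=-R(\xi).$$

\textbf{Step 2: the size of $G$.} Apart from the terms $\frac{\pi\hbar}4$, the eight arguments in $G$ add up to $3\pi$. By \eqref{ReL}, the sum of the eight corresponding values of $L$ has real part $u+\pi|y|$. For $\xi=B$, all eight arguments lie in $(0,\pi)$. The same is true for $\xi=A$ if $A>\tau_3$. If $A<\tau_3$, it becomes true after we apply \eqref{sig} to the factor with $i=3$. This introduces a cosine which is $\preceq\pi|\Im((\xi-\tau_3)e^{-\ii\varphi})|$, and that is small if $\xi$ is near $A$ and $\epsilon$ is small.

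We can therefore fix $r>0$ such that the following holds for all small $\epsilon$. On the closed disks of radius $2r$ about $A$ and $B$, we have $u<c$ and $G\preceq c+\delta$. On the disk about $B$, we also have $1/G\preceq-u(B)+\delta$.

By Proposition \ref{conn}, there is a path $\gamma$ from $A+\ii r$ to $B+\ii r$ in the open upper half-plane on which $u<c$. The same inequality holds on the conjugate path $\overline\gamma$. These compact paths do not depend on $\epsilon$. So for small $\epsilon$,
\begin{equation}\label{Gpath}
G\preceq u+\pi|y|+\delta\qquad\text{on }\gamma\cup\overline\gamma .
\end{equation}

\textbf{Step 3: splitting the quotient.} On a small disk about $B'$, independent of $\hbar$, the function $R$ is holomorphic and $R\preceq2\delta$. By antiperiodicity it extends, with the same bound, to a strip of fixed width around the line $\ell$ containing $J$. The identity $\Phi=GR$ then holds near all of $J$. With $v=(\xi-B')/\hbar$, expand
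$$R=R_++R_-,\qquad R_\pm=\sum_{k>0\text{ odd}}r_{\pm k}\,e^{\pm\ii kv}.$$
Cauchy's estimate in the strip gives $|r_{\pm k}|\le e^{-kr'/|\hbar|}\sup|R|$ for some $r'>0$ independent of $\hbar$. Hence $R_\pm$ is holomorphic near the closed half-plane $\pm\Im v\ge0$. There is no constant term, so on that half-plane
\begin{equation}\label{Rpm}
R_\pm\preceq2\delta-\pi\operatorname{dist}(\xi,\ell).
\end{equation}

\textbf{Step 4: moving the two parts.} If $\epsilon_0$ is small, then $\gamma$ and $\overline\gamma$ lie on opposite sides of $\ell$, and on both paths $\pi\operatorname{dist}(\xi,\ell)\ge\pi|y|-\delta$. Join the ends of each path to $A'$ and $B'$ by straight segments. We get two paths from $A'$ to $B'$, one in each closed half-plane bounded by $\ell$.

For small $\epsilon_0$, neither these paths nor $J$ meet the wedges \eqref{wedges}. The wedges are connected and unbounded, so the loops formed by $J$ and the two paths have winding number zero about every pole of $G$. By Cauchy's theorem, we may integrate $GR_\pm$ along the path in the half-plane $\pm\Im v\ge0$ instead of along $J$.

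On the straight segments, $GR_\pm\preceq c+3\delta$. On $\gamma$ and $\overline\gamma$, \eqref{Gpath} and \eqref{Rpm} give $GR_\pm\preceq u+4\delta\le c+4\delta$. Since $c=u^*+\delta$, the lemma follows.
\end{proof}

\subsection{Near the negative axis}

\begin{proposition}\label{near180}
For every $\delta>0$, we have $T\preceq u^*+5\delta$ for all $\varphi$ sufficiently close to $\pi$.
\end{proposition}

\begin{proof}
Let $\varphi=\pi-\epsilon$. The path in Lemma \ref{fold} lies at height $O(\epsilon)$ above the interval $[\xi_--\pi,\xi_-]$. As $\epsilon\to0$, the difference $H_\varphi(\xi)-u(\Re\xi)$ tends to $0$ uniformly on the points at height $O(\epsilon)$ above this interval.

If $\tau_3<\tau_4$, choose $[A,B]$ as in \eqref{AB}. If $\eta_1<\eta_2$, choose an interval in $(\eta_1-\pi,\eta_3-\pi)$ in the same way, using the reflected data. Call these at most two intervals \emph{exceptional}. Outside them we have $u<c=u^*+\delta$. This follows from Proposition \ref{ineq} and \eqref{AB}, and from Lemma \ref{calc}(3) in the cases $\tau_3=\tau_4$ and $\eta_1=\eta_2$.

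Over each exceptional interval we modify the path. Starting above the right endpoint, we follow a segment $J$ in the direction $e^{\ii\varphi}$ until we are above the left endpoint, and then we descend vertically to height $y_0$. The new path stays at height $O(\epsilon)$ in $\Pi\cap\{\Im\xi>0\}$, where $FP$ is holomorphic. So the integral does not change.

Off the segments $J$, the integrands $F$ and $FP$ are $\preceq c+\delta$ for small $\epsilon$, by \eqref{H}. To the segment above $[A,B]$ we apply Lemma \ref{split} with $\Phi=FP$. The required bound near $B'$ again follows from \eqref{H}. To the other segment we apply Lemma \ref{split} for the reflected data, with $\Phi(\xi)=(FP)(-\xi-\pi)$. This is allowed because
$$\Phi(\xi)/F(-\xi)=M(-\xi)P(-\xi-\pi)$$
is $\pi\hbar$-periodic. Altogether $T_-\preceq u^*+5\delta$, and the same holds for $T_+$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

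\subsection{A priori bounds}

\begin{lemma}\label{apriori}
For each $\varphi_0<\pi$, we have $|I(\hbar)|\le e^{C/|\hbar|}$ for all small $\hbar$ with $|\arg\hbar|\le\varphi_0$. For $\hbar>0$, we have $I(\hbar)=O\big(\sqrt\hbar\,e^{-u^*/\pi\hbar}\big)$.
\end{lemma}

\begin{proof}
Integrate along $\xi=\xi^*+\ii e^{\ii\varphi/2}t$ with $t\in\RR$. By Lemma \ref{slemma}(2), on this line
$$F=\exp\Big(-\frac{f(\xi)}{\pi\hbar}+O(1+|t|)\Big).$$
By \eqref{Ref}, $\Re(-fe^{-\ii\varphi})=-2\pi|t|\cos\frac\varphi2+O(1)$. This gives the first claim.

Now let $\varphi=0$, and put $p_i=\xi^*-\tau_i$ and $p_i'=\eta_i-\xi^*$. For $t>0$,
$$\frac d{dt}\Re f(\xi^*+\ii t)=\sum_i\big(\arctan(\cot p_i\tanh t)+\arctan(\cot p_i'\tanh t)\big)>0,$$
because $p_i+p_i'<\pi$ implies $\cot p_i+\cot p_i'>0$. Together with $f''(\xi^*)<0$ and \eqref{Ref}, this shows that $\Re f(\xi^*+\ii t)\ge u^*+c'\min(t^2,|t|)$ for some $c'>0$. The second claim follows.
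\end{proof}

Put $\mathcal V=u^*-\frac12\sum_{i,j}\Lambda(\eta_j-\tau_i)$ and $E(\hbar)=e^{\mathcal V/\pi\hbar}\{\Delta\}_b$. By \eqref{resc} and Lemma \ref{slemma},
\begin{equation}\label{E}
E(\hbar)=\frac{e^{u^*/\pi\hbar}I(\hbar)}{\ii\pi b}\,\exp\Big(-\frac12\sum_{i,j}\rho(\eta_j-\tau_i,\hbar)\Big).
\end{equation}
The last factor is Gevrey with real coefficients and tends to $1$. Note also that $E(\overline\hbar)=\overline{E(\hbar)}$.

\subsection{The expansion on rays near the negative axis}

Fix $\varphi_1\in(\frac\pi2,\pi)$ as in Proposition \ref{near90}.

\begin{proposition}\label{ray}
There are real numbers $e_0>0,e_1,e_2,\dots$ such that $E$ is Gevrey with coefficients $e_n$ on every ray $\arg\hbar=\varphi_0$ with $\varphi_1<\varphi_0<\pi$.
\end{proposition}

\begin{proof}
We first show that $h=e^{u^*/\pi\hbar}\,T$ is exponentially small on the ray $\varphi_0$. By Lemma \ref{apriori} and \eqref{IT}, we have $|h|\le e^{C/|\hbar|}$ near $0$ on closed subsectors of $\frac\pi2<\arg\hbar<\pi$. On the ray $\varphi_1$, Proposition \ref{near90} gives $h\preceq-a$ with $a>0$. Given $\delta>0$, Proposition \ref{near180} gives $h\preceq6\delta$ on every ray $\varphi_2$ close enough to $\pi$. By (PL1), on the ray $\varphi_0$,
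$$h\preceq\frac{-a\sin(\varphi_2-\varphi_0)+6\delta\sin(\varphi_0-\varphi_1)}{\sin(\varphi_2-\varphi_1)}.$$
The right side is negative if $\delta$ is small and $\varphi_2$ is close to $\pi$. Since $e^{-a'/|\hbar|}\le N!\,(|\hbar|/a')^N$ for $a'>0$ and all $N$, the contribution of $T$ to \eqref{E} is Gevrey with all coefficients zero.

It remains to treat the integral over $[\xi_-,\xi_+]$. Put $\hbar'=-\hbar$, so that $\Re\hbar'>0$ and $\sqrt{\hbar'}=-\ii b$. As $\xi^*$ is a nondegenerate maximum, we can change the variable analytically so that $f(\xi)=u^*-\pi t^2$. By \eqref{Fasym},
$$\frac{e^{u^*/\pi\hbar}}{\ii\pi b}\Big(-\int_{\xi_-}^{\xi_+}F\,d\xi\Big)=\frac1{\pi\sqrt{\hbar'}}\int_{t_-}^{t_+}e^{-t^2/\hbar'}\,\tilde a(t,\hbar)\,dt ,$$
where $t_-<0<t_+$. The function $\tilde a$ is holomorphic in $t$ and Gevrey near $[t_-,t_+]$. Its coefficients $\tilde a_n(t)$ are real for real $t$, and $\tilde a_0>0$.

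Expand $\tilde a$ to order $N$ in $\hbar$, and expand each $\tilde a_n$ to order $2(N-n)$ in $t$. By Cauchy's estimate, the latter remainder is at most $C^{N+1}n!\,|t|^{2(N-n)}$. Its contribution to the expression above is at most
$$C_1^{N+1}\,n!\,(N-n)!\,|\hbar|^N\le C_1^{N+1}N!\,|\hbar|^N .$$
Extending the integrals of the retained monomials to all of $\RR$ costs an error of the same size. The resulting Gaussian moments are real multiples of integer powers of $\hbar$. So the expression is Gevrey, with real coefficients independent of $\varphi_0$ and with positive leading term. Now use \eqref{E}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{borel}}

Let $\varphi_1<\varphi_0<\pi$. By Lemma \ref{apriori} and \eqref{E}, near $0$ the function $E$ is at most $e^{C/|\hbar|}$ in absolute value on the sector $0\le\arg\hbar\le\varphi_0$, and it is bounded on the ray $\arg\hbar=0$. By Proposition \ref{ray}, it is bounded on the ray $\varphi_0$. Thus (PL1) shows that $E$ is bounded on this sector. By conjugation, it is bounded on
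$$\mathcal S=\{|\arg\hbar|\le\varphi_0,\ 0<|\hbar|\le r\}$$
for some $r>0$.

For $N\ge0$, consider
$$h_N(\hbar)=\hbar^{-N}\Big(E(\hbar)-\sum_{n<N}e_n\hbar^n\Big).$$
This function has polynomial growth in $\mathcal S$. On the two straight sides of $\mathcal S$ it is at most $C^{N+1}N!$ in absolute value, by Proposition \ref{ray} and the reality of the $e_n$. After enlarging $C$, the same bound holds on the arc $|\hbar|=r$, because $|e_n|\le C^{n+1}n!$. By (PL2), $|h_N|\le C^{N+1}N!$ on $\mathcal S$.

In particular, $\{\Delta\}_b\sim e_0e^{-\mathcal V/\pi b^2}$ as $b\to0$ through real values. Comparing absolute values with the known real case of \eqref{asym} (\cite{L2}, or \cite[Theorem 1.3(1)]{MY}), we find
$$\mathcal V=\Vol(\Delta),\qquad e_0=\frac1{2\sqrt[4]{-\det\mathbb G}} .$$
Hence $Z_\Delta=E/e_0$, and Theorem \ref{borel}(1) holds with $c_n=e_n/e_0$. Its case $N=1$ is Theorem \ref{main}.

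For Theorem \ref{borel}(2), let $|\alpha|<\frac\pi2$. The estimate in (1) holds on a sector of opening greater than $\pi$ bisected by the direction $\alpha$. By Watson's theorem (see \cite{So}), such an estimate implies that $\mathcal B$ converges near $0$, that it continues analytically with at most exponential growth along a neighborhood of the ray $\arg p=\alpha$, and that its Laplace transform along this ray is $Z_\Delta-1$. As $\alpha$ varies, these continuations fit together to a holomorphic function on $\Re p>0$. \qed

\begin{thebibliography}{99}
\bibitem{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002), 457--491.
\bibitem{FW} V. Fantini and C. Wheeler, \emph{Summability for state integrals of hyperbolic knots}, preprint (2024).
\bibitem{GGM} S. Garoufalidis, J. Gu and M. Mari\~no, \emph{The resurgent structure of quantum knot invariants}, Comm. Math. Phys. 386 (2021), 469--493.
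\bibitem{GK} S. Garoufalidis and R. Kashaev, \emph{Resurgence of Faddeev's quantum dilogarithm}, in: Topology and Geometry, IRMA Lect. Math. Theor. Phys. 33, European Mathematical Society, 2021.
\bibitem{L1} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Turaev--Viro invariant from the modular double of $\mathrm U_q\mathfrak{sl}(2;\RR)$}, preprint (2025).
\bibitem{L2} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Asymptotics of $b$-$6j$ symbols and anti-de Sitter tetrahedra}, preprint (2025).
\bibitem{MY} Y. Meng and T. Yang, \emph{Asymptotics of complex $b$-$6j$ symbols}, arXiv:2606.03653.
\bibitem{Mi} J. Milnor, \emph{Hyperbolic geometry: the first 150 years}, Bull. Amer. Math. Soc. 6 (1982), 9--24.
\bibitem{MuY} J. Murakami and M. Yano, \emph{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. 13 (2005), 379--400.
\bibitem{PT} B. Ponsot and J. Teschner, \emph{Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of representations of $\mathcal U_q(\mathfrak{sl}(2,\RR))$}, Comm. Math. Phys. 224 (2001), 613--655.
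\bibitem{So} A. D. Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. 21 (1980), 261--263.
\bibitem{TV} J. Teschner and G. Vartanov, \emph{$6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories}, Lett. Math. Phys. 104 (2014), 527--551.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd edition, Oxford University Press, 1939.
\end{thebibliography}

\end{document}
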